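\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtcolorbox{mainresult}{colback=black!5,colframe=black,boxrule=.5pt,arc=1pt}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\title{\textbf{A Space Dichotomy for Submodular Matching\\ in One-Pass Streams}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the best one-pass approximation factor for submodular matching
depends on memory. For coverage objectives on simple graphs, we prove that it
is the same throughout almost the entire range. There is a constant $R^*$,
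given by a variational formula, such that every factor above $R^*$ is
achievable with $O(n\log^2n)$ bits and unrestricted computation, while every
factor below $R^*$ requires $n^2/\mathrm{polylog}\,n$ bits. We show that
$R^*>3.7$. The best previous lower bound for monotone submodular matching was
$3$, and it applied only to nearly linear space.

The dichotomy is wider for a partition matroid of rank $k$. Storing
$O(k\log k)$ elements suffices to approach the threshold, which lies between
$3.139$ and $3.147$, and any improvement requires $2^{k^{\Omega(1)}}$ bits. Up
to the power of $k$, this answers the question of Feldman, Norouzi-Fard,
Svensson, and Zenklusen whether their $(2+\eps)$-approximation needs memory
exponential in the rank.
\end{abstract}

\section{Introduction}

In maximum submodular matching, the edges of a graph are candidate
assignments, and the value of a set of assignments has diminishing returns.
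The standard example is coverage. An edge $e$ places an advertisement in a slot
and reaches a set $C_e$ of viewers. A matching $M$ is then worth
$f(M)=|\bigcup_{e\in M}C_e|$. In the general problem, $f$ is any nonnegative
monotone submodular function on the edges.

Suppose that the edges of an $n$-vertex graph arrive once, in adversarial
order. With $n\,\mathrm{polylog}\,n$ memory, Chakrabarti and Kale~\cite{CK}
obtained a factor of $7.75$, Levin and Wajc~\cite{LW} obtained $3+2\sqrt2$, and
Hajiaghayi, Monemizadeh, and Yang~\cite{HMY} obtained $4.525$. The last paper
also excludes every factor below $3$ on simple bipartite graphs, and asks
whether $3$ is attainable.

These results leave open what more memory can achieve. The lower bounds
above $2$ rest on variants of Ruzsa--Szemer\'edi graphs, whose known
constructions have $n^{1+o(1)}$ edges. An algorithm with $n^{1.01}$ bits stores
such an instance whole. For cardinality matching this obstacle is inherent,
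because the required space is tied to the unknown density of these
graphs~\cite{GKK,ABKL}.

The same question arises for one partition matroid of rank $k$. A factor of
$3.147$ is achievable with $O(k)$ stored elements~\cite{FLNSZ}. Hajiaghayi,
Mittal, and Monemizadeh~\cite{HMM} proved a lower bound of $3.139$, again on
instances with $k^{1+o(1)}$ elements. Memory exponential in $k$ allows a factor
of $2+\eps$~\cite{HKMY,FNSZ22}. Feldman et al.~\cite{FNSZ22} ask whether this
exponential dependence is necessary, even for a single partition matroid.

We show that, for coverage objectives, additional memory gives no constant
improvement until it is nearly quadratic for matching, or exponential in a
power of $k$ for a partition matroid. Table~\ref{tab:bounds} lists the bounds.

\begin{table}[htbp]
\centering\small
\caption{One-pass bounds. A lower bound excludes each smaller constant factor.}
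\label{tab:bounds}
\begin{tabular}{@{}llll@{}}
\toprule
Result & Type & Factor & Memory\\
\midrule
\multicolumn{4}{@{}l}{\emph{Matching on simple graphs}}\\
\cite{HMY} & Algorithm & $4.525$ & $\widetilde O(n)$\\
\cite{HMY} & Lower bound & $3$ & $\widetilde O(n)$\\
Theorem~\ref{thm:upper} & Algorithm for coverage & $R^*+\eps$ & $O(n\log^2n)$\\
Theorem~\ref{thm:lower} & Lower bound & $R^*>3.7$ & $n^2/\mathrm{polylog}\,n$\\
\midrule
\multicolumn{4}{@{}l}{\emph{Partition matroid of rank $k$}}\\
\cite{FLNSZ} & Algorithm & $3.147$ & $\widetilde O(k)$\\
\cite{HKMY,FNSZ22} & Algorithm & $2+\eps$ & $2^{\mathrm{poly}(k)}$\\
\cite{HMM} & Lower bound & $3.139$ & $\widetilde O(k)$\\
Theorem~\ref{thm:matroid} & Lower bound & $R_1^*\ge3.139$ & $2^{k^{\Omega(1)}}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our results}

An algorithm achieves factor $R$ if it always returns a feasible set $M$ of
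arrived elements and $\E f(M)\ge\OPT/R$ on every input.

\paragraph{Memory and randomness.}
We count the bits kept between arrivals. Computation is unrestricted. A
randomized algorithm is a distribution over deterministic algorithms, and the
input is fixed before one is drawn.

\paragraph{Access to the objective.}
Our algorithm makes value queries only on stored edges and the current edge.
It knows $n$ and an upper bound on the size of the universe, but its memory does
not depend on that bound. Our lower bounds allow queries on any arrived edges.
They also hold if only the number of stored edges is limited, provided that the
output consists of stored edges.

The constant $R^*$ is defined in~\eqref{eq:R}. Its definition does not refer
to streams or to memory.

\begin{mainresult}
\begin{theorem}[One-pass algorithm]\label{thm:upper}
For every fixed $R>R^*$, a randomized one-pass algorithm with $O(n\log^2n)$
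bits achieves factor $R$ on all simple graphs with coverage objectives.
\end{theorem}
\end{mainresult}

\begin{mainresult}
\begin{theorem}[One-pass lower bound]\label{thm:lower}
For every fixed $R<R^*$ there is a constant $c$ such that no randomized
one-pass algorithm with $n^2/\log^cn$ bits achieves factor $R$ on all simple
bipartite graphs with coverage objectives. On bipartite multigraphs, the same
holds for $2^{n^{1/c}}$ bits. Moreover, $R^*>3.7$.
\end{theorem}
\end{mainresult}

Coverage functions are monotone and submodular. Theorem~\ref{thm:lower}
therefore gives a negative answer to the question of~\cite{HMY}, even for
algorithms that may store a $1/\mathrm{polylog}\,n$ fraction of all possible
edges. Applied to the algorithm of that paper, it also gives $R^*\le4.525$.

\begin{mainresult}
\begin{theorem}[Partition matroids]\label{thm:matroid}
There is a constant $R_1^*\in[3.139,3.147]$ with the following property for
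coverage objectives and partition matroids with $k$ parts of capacity one.
Every fixed factor above $R_1^*$ is achievable in one pass while storing
$O(k\log k)$ elements. Every fixed factor below $R_1^*$ requires
$2^{k^{\Omega(1)}}$ bits.
\end{theorem}
\end{mainresult}

The results have three limitations. The algorithms come from a minimax
argument and are not efficient. We do not evaluate the two thresholds in closed
form. For general monotone submodular objectives we obtain the lower bounds,
but not algorithms that match them.

\subsection{Related work}

Assadi, Jiang, and Xiang~\cite{AJX1,AJX2} proved that greedy is optimal for
semi-streaming cardinality matching. Their blueprints give the endpoints of a
rare edge different futures, while the endpoints of a typical edge share one
future. We use this idea in Lemma~\ref{lem:normal}, and we use their reflected
gambler's-ruin walks in Section~\ref{sec:explicit}.

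The closest construction is that of~\cite{HMM}. It presents an element for each
guess of keys disclosed later, sets prices by the records of a martingale, and
lets groups of points designate an optimal element in hindsight. Our scenarios
abstract these ingredients. The gadget that produces the function $x/(1+x)$
goes back to Feldman et al.~\cite{FNSZ23,FNSZ22}, and appears with random exit
dates in~\cite{HMM}. From~\cite{HMY} we take the cyclic lift to a simple graph,
the entropy bound on certified edges, and the separate treatment of stored
optimal edges. The main new ingredients are the algorithm and
Lemma~\ref{lem:flip}, which provides exponentially many guesses on
polynomially many vertices.

Section~\ref{sec:overview} defines $R^*$ and outlines the arguments.
Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:ext} prove the three
theorems in order.

\section{Overview of the proofs}\label{sec:overview}

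\subsection{Scenarios and the threshold}

A \emph{scenario} $\cS$ has a finite loopless multigraph $(V,E)$, finitely many
items $i$ with weights $w_i>0$, and a finite probability space with a
filtration $\cF_1\subseteq\cF_2\subseteq\cdots$. Each edge $e$ has a date
$t(e)$ and $\cF_{t(e)}$-measurable \emph{rates} $r_{ie}\ge0$. Write $\E_e$ for
expectation conditional on $\cF_{t(e)}$.

A \emph{plan} consists of nonnegative random variables $y_e$, $z_{ve}$ for
$v\in e$, and $a_{ie}$, where $y_e$ is $\cF_{t(e)}$-measurable and
\begin{equation}\label{eq:plan}
 \sum_{e\ni v}z_{ve}\le1,\qquad \sum_e a_{ie}\le1,\qquad
 \E_e z_{ve}\ge y_e,\qquad \E_e a_{ie}\le r_{ie}y_e .
\end{equation}
Think of $y_e$ as the probability, judged at its date, that $e$ is optimal.
The \emph{marks} $z$ and $a$ record this event in hindsight. Each endpoint and
each item keeps its own record, and the records are linked only through
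conditional expectations. The value of the plan is $\E\sum_{i,e}w_ia_{ie}$.
Let $A(\cS)$ be the largest value of a plan.

A fractional matching is a vector $x\ge0$ with $\sum_{e\ni v}x_e\le1$ for all
$v$. Taking maxima over fractional matchings, define
\begin{equation}\label{eq:R}
 B(\cS)=\E\max_x\sum_iw_i\Bigl(1-\prod_e\frac1{1+r_{ie}x_e}\Bigr),
 \qquad
 R^*=\sup_{\cS:\,B(\cS)>0}\frac{A(\cS)}{B(\cS)} .
\end{equation}
The maximized function is concave, since each product is log-convex. For
example, one edge and one item with weight and rate one give $A=1$ and $B=1/2$.

\subsection{The upper bound: sampling from the posterior}

By the minimax theorem, we may assume that the input distribution is known. The
algorithm stores each edge with probability proportional to its chance of being
optimal, given the current memory. The stored edges form a scenario. The dual
of~\eqref{eq:plan} supplies increasing prices on vertices and points that pay
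for each stored edge when it arrives. Edges resembling the optimal ones are
oversampled, so these prices nearly pay for the optimum too. The stored graph
therefore has a fractional matching of value about $\OPT/R^*$, and we round it
with almost no loss.

\subsection{The lower bound: hidden flips}

We run many copies of a scenario, indexed by \emph{positions}. Hidden sign
vectors determine the random bits of each copy. An edge carries a guess of the
current hidden vector and covers points at many nearby positions. If the guess
is right, these positions have prescribed different bits, which lets the
optimum follow the plan. If the guess is wrong, they almost all have the same
bits as the edge, which confines the algorithm to $B(\cS)$.

A position is built from a constant number of symbols in $[d]$, whereas a guess
is a vector in $\{\pm1\}^d$. At any one nearby position, a wrong guess acts like
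the right one with constant probability. A coverage objective averages over all
nearby positions, and this makes every wrong guess fail. Cardinality matching
has no such average.

\section{The upper-bound algorithm and its analysis}\label{sec:upper}

\subsection{Notation and the algorithm}

Fix a small $\eps>0$, take $\eta$ from Lemma~\ref{lem:round}, and put
$m=\lceil1/\eta\rceil$. Until Section~\ref{sec:finish}, the input is drawn from
a known distribution. Let $e_t$ be the edge arriving at time $t$, and let $O$
be the lexicographically first optimal matching. Permuting the universe does
not change $f$, so we may assume that the distribution is invariant under such
permutations.

The memory holds the time and the stored edges, each with its arrival time and
a tag. Let $\cF_t$ be generated by the memory after time $t$ and the sets of
the stored edges. On the arrival of $e_t$, the algorithm computes
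\[
 q_t=\Pr\bigl(e_t\in O\mid\cF_{t-1},\,e_t,\,C_{e_t}\bigr).
\]
By invariance, the sets affect $q_t$ only through the cell sizes of their Venn
diagram. Value queries determine these sizes by inclusion--exclusion.
\begin{enumerate}[itemsep=0pt]
\item If $mq_t>\eps$, call $e_t$ \emph{heavy} and store it.
\item Otherwise call $e_t$ \emph{light}. With probability $mq_t/\eps$, store it
in a uniformly random class $j\in[m]$.
\item At the end of the stream, return a best matching of stored edges.
\end{enumerate}
The expected number of stored edges is at most $(m/\eps)\E|O|\le mn/\eps$.

\subsection{Charging the optimum}

\begin{lemma}[Online prices]\label{lem:dual}
Every scenario has adapted nondecreasing processes $\phi_v(t)\ge0$ and
$\pi_i(t)\in[0,1]$, initially zero, such that
\[
 \sum_{v\in e}\phi_v(t(e))\ge\sum_iw_ir_{ie}\bigl(1-\pi_i(t(e))\bigr)
 \quad\text{for every }e,
\]
and the final cost $Z=\sum_v\phi_v+\sum_iw_i\pi_i$ satisfies $\E Z\le A(\cS)$.
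\end{lemma}
\begin{proof}
The plans form a finite linear program. Its dual has nonnegative random
variables $\bar\phi_v,\bar\pi_i$ and nonnegative $\cF_{t(e)}$-measurable
variables $\phi_{ve},\theta_{ie}$. It minimizes
$\E[\sum_v\bar\phi_v+\sum_iw_i\bar\pi_i]$ subject to
\[
 \bar\phi_v\ge\phi_{ve},\qquad \bar\pi_i+\theta_{ie}\ge1,\qquad
 \sum_{v\in e}\phi_{ve}\ge\sum_iw_ir_{ie}\theta_{ie}.
\]
Take an optimal solution. Let $\phi_v(t)$ and $\pi_i(t)$ be the maxima of
$\phi_{ve}$ and $(1-\theta_{ie})_+$ over edges of date at most $t$.
\end{proof}

For an edge set $\Gamma$, put $\Psi_x(\Gamma)=1-\prod_{e\in\Gamma}(1+x_e)^{-1}$.
Let $\Gamma_i$ be the set of stored edges covering the point $i$, and let $H$
be the set of heavy edges of $O$.

\begin{lemma}[A fractional solution]\label{lem:charge}
There is a random fractional matching $x$ on the stored edges, with
$x_e\le1/m$ for $e\notin H$, such that
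$\E\OPT\le(1+\eps)R^*\,\E\sum_i\Psi_x(\Gamma_i)$.
\end{lemma}
We apply the definition of $R^*$ to each class and average the results.
\begin{proof}
Fix a class $j$. The scenario $\cS_j$ has the filtration $(\cF_t)$, followed by
one date at which everything is disclosed. Its items are the points, with unit
weights. It has an edge for every date and every pair of vertices. If $e_t$ is
stored in class $j$, the corresponding edge has rate one on $C_{e_t}$. At the
final date, each $o\in H$ has rate one on $C_o$. All other rates are zero.

Take the prices of Lemma~\ref{lem:dual}, and define the deficit of an arrival by
\[
 \Delta_t=\Bigl(\sum_{i\in C_{e_t}}(1-\pi_i(t-1))
                -\sum_{v\in e_t}\phi_v(t-1)\Bigr)_+ .
\]
If $e_t$ is stored in class $j$, the cost rises by at least $\Delta_t$ at time
$t$. The information that defines $q_t$ also determines $\Delta_t$. Hence
\[
 \E\sum_{t:\,e_t\in O\setminus H}\Delta_t
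 =\E\sum_{t:\,e_t\text{ light}}q_t\Delta_t
 =\eps\,\E\sum_{t:\,e_t\text{ in class }j}\Delta_t\le\eps\,\E Z .
\]
Since prices only increase and $O$ is a matching, the final prices satisfy
\[
 f(O)\le\sum_i\pi_i+\sum_{o\in O}\sum_{i\in C_o}(1-\pi_i)
 \le Z+\sum_{t:\,e_t\in O\setminus H}\Delta_t .
\]
Thus $\E\OPT\le(1+\eps)A(\cS_j)\le(1+\eps)R^*B(\cS_j)$. In each outcome, let
$x^j$ attain the maximum in $B(\cS_j)$. It may be taken to be supported on
class $j$ and $H$. The classes are disjoint, so by concavity
$x=\frac1m\sum_jx^j$ has the stated properties.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:round}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $H$ be a
matching in a simple graph, and let $x$ be a fractional matching with
$x_e\le\eta$ outside $H$. Then some random matching $M$ satisfies
$\Pr(M\cap\Gamma\ne\varnothing)\ge(1-\eps)\Psi_x(\Gamma)$ for every edge set
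$\Gamma$.
\end{lemma}
An edge of $H$ correlates the other edges at its two endpoints. The gap between
$x_o$ and $x_o/(1+x_o)$ lets us weaken this correlation until it is harmless.
\begin{proof}
We prove the bound with $1-O(\eps)$. The notation $o(\cdot)$ refers to
$\eta\to0$ with $\eps$ fixed, uniformly over graphs.

\emph{The distribution.} Multiply $x$ by $1-\eps$ on $H$, which by concavity
loses at most this factor. Call the other edges light. A \emph{unit} is the pair
of endpoints of an edge of $H$, or a single vertex missed by $H$. Put
$b_v=1-x_o\ge\eps$ if $v\in o\in H$, and $b_v=1$ otherwise. We may assume that
the light edges at $v$ have total mass exactly $b_v$. To arrange this, take many
copies of the graph and join the copies of each vertex by a clique of small
edges.

Vertices missed by $H$ are \emph{active}. For $o\in H$, put $b=1-x_o$ and
$p_o=\min\{x_o,e^{-2b}\}$. Independently for each $o$, make both endpoints
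inactive with probability $p_o$, and both active with probability
$p_o'=p_o-1+2b\ge0$. Each of the two other patterns has probability $x_o-p_o$.
Every vertex $v$ is then active with probability $b_v$, and
\begin{equation}\label{eq:po}
 p_o\ge\frac{x_o}{1+x_o},\qquad p_o'\le e^{-2b}-1+2b .
\end{equation}
For the first inequality, $(1+1/x)e^{2x}$ is minimized at $x=(\sqrt3-1)/2$,
where it exceeds $7.7>e^2$.

Put $o$ in $M$ if both its endpoints are inactive. Give each light edge $uv$ a
Poisson clock of rate $x_{uv}/(b_ub_v)$ on $[0,1/\eps]$. When the clock rings,
add the edge if both endpoints are active and unmatched.

\emph{Joint probabilities.} Any given edges all lie in $M$ with probability at
most $\prod(x_e/\eps^3)$. We claim that a fixed number of disjoint edges all lie
in $M$ with probability
\begin{equation}\label{eq:joint}
 (1+o(1))\Pr(\text{their endpoints have the required activity})
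 \prod_{uv\text{ light}}\frac{\gamma x_{uv}}{b_ub_v},
 \qquad\gamma=\frac1{1+\eps}.
\end{equation}
This follows from the branching argument for random greedy
matching~\cite{Spencer}. Condition on the activity of the units involved and on
a ring time of each given light edge. To decide whether a vertex is unmatched at
time $s$, explore its earlier rings with active neighbors, and recurse. Rings at
a vertex have total rate at most $1/\eps$, so the explorations have bounded
expected size. Each edge has rate at most $\eta/\eps^2$, so with probability
$1-o(1)$ they never return to a unit already seen. Rings with active neighbors
have rate $\sum_vx_{uv}/b_u=1$. The explorations thus couple with independent
trees, whose roots are unmatched with probability
$u(s)=\exp(-\int_0^su)=1/(1+s)$. Integrating over each ring time gives the
factor $\int_0^{1/\eps}u^2=\gamma$.

\emph{Hitting $\Gamma$.} Let $X=x(\Gamma)$. Since $\Psi_x(\Gamma)\ge X/(1+X)$,
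we may delete edges until $X\le1+1/\eps$, and we may ignore errors $o(X)$. Call
a unit big if the edges of $\Gamma$ meeting it have mass at least $\eta^{1/4}$.
There are at most $2X\eta^{-1/4}$ big units. As the graph is simple, the edges
between distinct big units have mass $O(\sqrt\eta X^2)=o(X)$. Delete them. The
edges of $\Gamma$ meeting each big unit form a group, and every other edge forms
a group by itself.

Expand $\Pr(M\cap\Gamma=\varnothing)$ by inclusion--exclusion. The sets of size
$j$ contribute at most $(X/\eps^3)^j/j!$, so the series converges uniformly.
Those with two edges at a common unit that is not big contribute $o(X)$. For the
other sets, different groups meet different units, and~\eqref{eq:joint} factors.
Hence $\Pr(M\cap\Gamma=\varnothing)=\prod Q+o(X)$, with one factor $Q\ge0$ per
group.

A group of light mass $\mu$ that is a single edge, or belongs to a single
vertex, has $Q=1-\gamma\mu\le e^{-\gamma\mu}$. Any other group belongs to some
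$o=uv\in H$. Write its light masses at $u$ and $v$ as $\alpha b$ and $\beta b$,
and put $\xi=\gamma b(\alpha+\beta)\le2b$. Then
\[
 Q=1-\xi+\gamma^2\alpha\beta\,p_o'-p_o\one[o\in\Gamma].
\]
We have $\gamma^2\alpha\beta\le(\xi/2b)^2$, and $(e^{-\xi}-1+\xi)/\xi^2$ is
decreasing. By~\eqref{eq:po}, the first three terms sum to at most $e^{-\xi}$.
Therefore $Q\le e^{-\xi}(1-p_o\one[o\in\Gamma])$. Altogether,
$\prod Q\le\prod_{e\in\Gamma}(1+\gamma x_e)^{-1}\le1-\gamma\Psi_x(\Gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:finish}

First suppose that $\tau/4\le\OPT\le\tau$ for a known $\tau$. Stop the algorithm
if it stores more than $mn/\eps^2$ edges, which has probability at most $\eps$.
By Lemmas~\ref{lem:charge} and~\ref{lem:round}, every input distribution then
admits an algorithm with $O(n\log n)$ bits and
$\E[f(M)-\OPT/R^*]\ge-O(\eps)\tau$. There are finitely many inputs and finitely
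many deterministic algorithms. The minimax theorem gives one randomized
algorithm that satisfies this bound on each input with $\tau/4\le\OPT\le\tau$.

Run a copy for each power of two $\tau$. It ignores edges of value below
$\eps\tau/n$, starts at the first edge that it does not ignore, and is discarded
once an edge of value above $\tau$ has arrived. The best singleton seen so far
determines the active copies, and there are $O(\log n)$ of them. The copy with
$\tau/2<\OPT\le\tau$ survives, and it ignores at most $\eps\tau/2$ of the
optimum. Return the best output of any copy.\qed

\section{A nearly quadratic lower bound on simple bipartite graphs}
\label{sec:lower}

Let $B^+(\cS)\ge B(\cS)$ be defined as in~\eqref{eq:R}, with the product
replaced by $\exp(-\sum_er_{ie}x_e)$. This objective is also concave.

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
Let $R<R^*$. For every sufficiently small $\eps>0$, some scenario has a plan of
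value greater than $R\cdot B^+$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The graph is bipartite, with edges $e_1,\dots,e_T$. The outcome is a
uniform $\omega\in\{0,1\}^T$, and the date of $e_t$ discloses $\omega_{<t}$.
\item Both endpoints of $e_t$ have the same mark $z_t(\omega)$, a multiple of
$1/D$ for some integer $D$, and $y_t=\E[z_t\mid\omega_{<t}]$.
\item The numbers $w_i$ and $a_{it}$ are rational, $a_{it}\le\eps^2$, and
$\sum_ta_{it}\le1-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $A>R\cdot B$. Each step loses an arbitrarily small amount in the
ratio.

\emph{Step 1: from $B$ to $B^+$.} Let $1\ll m\ll N$ and $N'=N+m-1$. Replace each
edge $e$ by parallel copies $e^1,\dots,e^{N'}$ on consecutive dates, each with
$y_e/N'$ and $z_{ve}/N'$. For each $s\in[N]$, draw an independent uniform
permutation $\sigma_{e,s}$ of $[m]$, and disclose $\sigma_{e,s}(j)$ just after
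the date of $e^{s+j-1}$.

Split each item $i$ into equal parts indexed by
$(s_e,k_e)_{e\in E}\in([N]\times[m])^E$. For such a part, put
$J_e=\sigma_{e,s_e}^{-1}(k_e)$. Its rate on $e^{s_e+j-1}$ is $N'r_{ie}/(m-j+1)$
for $1\le j\le J_e$, and its rate on the other copies is zero. It places the
mark $a_{ie}$ on $e^{s_e+J_e-1}$. This is a plan of the same value.

Given a fractional matching, let $x_e$ be the total mass on the copies of $e$.
For a random part of $i$, the pairs $(s_e,J_e)$ are independent and uniform.
Given $J_e$, the mean of rate times mass, summed over these copies, is at most
$r_{ie}x_eX_e$, where $X_e=(N'/N)\sum_{j\le J_e}1/(m-j+1)$. By Jensen's
inequality, the uncovered fraction of $i$ is at least
$\prod_e\E\exp(-r_{ie}x_eX_e)$. The law of $X_e$ tends to the exponential law
with mean one, so this product tends to $\prod_e(1+r_{ie}x_e)^{-1}$. The new
$B^+$ is therefore at most $B+o(1)$.

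\emph{Step 2: a bipartite graph and fair bits.} Pass to the bipartite double
cover. Both copies of an edge keep $y$ and $z$ and receive half of $r$ and $a$.
Averaging the two copies shows that $B^+$ does not increase.

Next perturb the transition probabilities to dyadic rationals. Let $L$ be the
density of the old law with respect to the new one, so that $L$ is uniformly
close to one. Multiply $z$ and $a$ by $L/\max L$, and multiply $y_e$ by the new
conditional expectation of $L/\max L$. This preserves~\eqref{eq:plan}. Generate
each transition by a block of fair bits. The outcome is now a uniform
$\omega\in\{0,1\}^T$, and an edge of date $t$ sees $\omega_{<t}$. Scale the marks
$z$ down so that $\E_ez_{ve}=y_e$.

\emph{Step 3: equal marks at the two endpoints.} Let $m\gg T$. In the new
scenario, step $t$ discloses a uniform $J_t\in[m]$ and a fair bit $\rho_t$. A
table $p\in\{0,1\}^{T\times m}$ has the outcome
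$\omega(p)_t=p_{t,J_t}\oplus\rho_t$. The vertices are the pairs $(v,p)$. The
items are the triples $(i,p,j)$ with $j\in[m]^T$, and have weight $w_i/m^T$.

Let $e=uv$ have date $t$, with $u$ on the left. Create an edge of date $t$ for
every table $p$, every suffix $j_{\ge t}$, and all $\alpha,\beta\in\{0,1\}^T$ with
$\alpha_{<t}=\beta_{<t}$. It joins $(u,p)$ to $(v,p')$, where $p'$ is $p$ with the
entry $(s,j_s)$ flipped whenever $\alpha_s\ne\beta_s$. The edge is live if
$\alpha_{<t}=\omega(p)_{<t}$ and $y_e>0$ at this prefix. Other edges have zero
rates and marks.

Put $\mu=m^{T-t+1}$, $Y=2^{T-t+1}y_e$, and
$\lambda=z_{ue}(\alpha)z_{ve}(\beta)/Y^2$. The numbers $\lambda$ sum to one over
the pairs $(\alpha,\beta)$ with the given prefix. A live edge has rate
$\mu r_{ie}$ and mark $\lambda a_{ie}(\omega(p))$ on each item $(i,p,j)$ with its
suffix. At both endpoints its mark is
\[
 \lambda Y\cdot\one[\,j_{\ge t}=J_{\ge t}\text{ and }\omega(p)=\alpha\,],
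\]
which has conditional expectation $\lambda y_e/\mu$. When $j_{\ge t}=J_{\ge t}$,
we have $\omega(p)=\alpha$ if and only if $\omega(p')=\beta$. Summing over $\beta$
on the left, or over $\alpha$ on the right, recovers the old vertex marks.
Thus~\eqref{eq:plan} holds, and the value is multiplied by the number of tables.

The items with $j_s=J_s$ for some $s$ form at most a $T/m$ fraction of the
weight. Any edge with positive rate on another item has $\omega(p)=\omega(p')$.
Given a fractional matching, let $x_e(\omega)$ be the mass of such edges over $e$
with $\omega(p)=\omega$, divided by the number of these tables. Then $x(\omega)$
is a fractional matching of the old graph. On average over the items $(i,p,j)$
with $\omega(p)=\omega$, these edges contribute $\sum_er_{ie}x_e(\omega)$ to the
exponent. Each $\omega$ is the outcome of equally many tables. By concavity, the
new $B^+$ per table exceeds the old one by at most $(T/m)\sum_iw_i$.

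\emph{Step 4: discretization.} Return to fair bits as in Step~2. Multiply $a$ by
$1-\eps$. Replace each edge by at least $\eps^{-2}$ parallel copies with the same
rates, dividing $y$, $z$, and $a$ equally among them. Add unused bits and edges
of rate zero so that each date has exactly one edge. Finally, round $z$ down to
a fine grid, set $y_t=\E[z_t\mid\omega_{<t}]$, and decrease $a$ and $w$ slightly
to rational values that satisfy~\eqref{eq:plan}.
\end{proof}

\subsection{Hidden flips}

\begin{lemma}\label{lem:flip}
For every $\zeta>0$ there is $L$ such that, for all large even $d$, there are a
set $X$ of size $2d^L$, a set $\cG$ of size $2^{\Theta(d)}$, balanced functions
$b_g:X\to\{0,1\}$, and Markov kernels $\kappa_h$ on $X$, for $g,h\in\cG$, with
the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Each $\kappa_h$ changes the uniform law by at most $\zeta$ in total
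variation.
\item For each $g$, all but a $\zeta$ fraction of the elements $x\in X$ are
\emph{$g$-regular}, meaning that for every $h\in\cG$,
\[
 \Pr_{x'\sim\kappa_h(x,\cdot)}
 \bigl[b_g(x')\ne b_g(x)\oplus\one[h=g]\bigr]\le\zeta .
\]
\end{enumerate}
\end{lemma}
The kernel shifts a sum of $L$ signs by $q$. The shift is large compared with
its own noise and small compared with the spread of the sum.
\begin{proof}
Choose $\theta$ small, then $q$ large and odd, and then $L$ large. By random
choice and Hoeffding's inequality, there is a set $\cG$ of $2^{\Theta(d)}$
balanced functions $[d]\to\{\pm1\}$ with $|\langle g,h\rangle|\le\theta d$ for
$g\ne h$. Let $X=[d]^L\times\{0,1\}$. For $x=(x_1,\dots,x_L,\sigma)$, put
\[
 S_g(x)=\sum_jg(x_j),\qquad
 b_g(x)=\sigma+\lfloor S_g(x)/q\rfloor\bmod2 .
\]
The kernel $\kappa_h$ picks $q$ of the $L$ coordinates uniformly and replaces
them by independent uniform symbols of $h^{-1}(1)$.

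For uniform $x$, the new tuple is uniform given its number of symbols in
$h^{-1}(1)$. This number is $q+\mathrm{Bin}(L-q,\frac12)$, which is within
$O(q/\sqrt L)$ of $\mathrm{Bin}(L,\frac12)$ in total variation. This proves~(a).

Suppose that $|S_g(x)|\le\theta L$ and that $S_g(x)$ is farther than $3\theta q$
from $q\mathbb Z$. Since $S_g$ becomes uniform modulo $q$ as $L$ grows, this
excludes a fraction of at most $6\theta+2/q$. The change $S_g(x')-S_g(x)$ has
mean $q(\langle g,h\rangle/d-S_g(x)/L)$ and variance at most $2q$. It is
therefore within $3\theta q$ of $q\one[h=g]$, except with probability
$2/(\theta^2q)$. This proves~(b).
\end{proof}

\subsection{The graph and the objective}

Fix a scenario and a plan from Lemma~\ref{lem:normal}. Write $A$ for the value
of the plan and $r_{it}$ for the rates of $e_t$. Apply Lemma~\ref{lem:flip} with
a small $\zeta$. Constants in $O(\cdot)$ may depend on the scenario, but not on
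$\zeta$ or $d$. Draw $g_1,\dots,g_T$ independently and uniformly from $\cG$.

\paragraph{Positions.}
A position is an array $p=(p_{ts})_{1\le t\le s\le T}$ of elements of $X$. Let
$\cP$ be the set of positions. The outcome of $p$ is
\[
 \omega(p)_s=\bigoplus_{t\le s}b_{g_t}(p_{ts}).
\]
Every outcome occurs at equally many positions, and $\omega(p)_{<t}$ depends
only on $g_{<t}$. Call $p$ regular if each $p_{ts}$ is $g_t$-regular. All but an
$O(\zeta)$ fraction of the positions are regular.

For $\delta\in\{0,1\}^T$ with $\delta_{<t}=0$, let $\kappa_{t,h,\delta}$ apply
$\kappa_h$ independently to each entry $p_{ts}$ with $\delta_s=1$. For regular
$p$ and $p'\sim\kappa_{t,h,\delta}(p,\cdot)$, with probability $1-O(\zeta)$,
\begin{equation}\label{eq:flip}
 \omega(p')=\omega(p)\oplus\delta\ \text{ if }h=g_t,\qquad
 \omega(p')=\omega(p)\ \text{ if }h\ne g_t .
\end{equation}
Define the reversed kernel
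$\bar\kappa(p',p)=\kappa(p,p')/\max\{1,\sum_{p''}\kappa(p'',p')\}$, with the same
subscripts. Its rows sum to at most one. By Lemma~\ref{lem:flip}(a), their
average sum is $1-O(\zeta)$.

\paragraph{The stream.}
Give each scenario vertex $D$ slots. For each outcome $\alpha$, fix a matching
on the slots with $Dz_t(\alpha)$ copies of each $e_t$. This is possible
by~\eqref{eq:plan}. Call these copies the \emph{$\alpha$-links of date $t$}, and
regard links for different $\alpha$ as distinct. Number the pairs $(\ell,h)$ of a
link and a guess $h\in\cG$ by distinct elements $\iota(\ell,h)\in\mathbb Z_K$,
where $K=O(|\cG|)$.

The vertices are the triples $(\text{slot},p,j)$ with $p\in\cP$ and
$j\in\mathbb Z_K$. There are $Q=D|\cP|K$ of them over each scenario vertex. If
$\ell$ joins a left slot $u$ to a right slot $v$, the potential edge
$(\ell,h,p,j)$ joins $(u,p,j)$ to $(v,p,j+\iota(\ell,h))$. The endpoints
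determine the edge, so the graph is simple and bipartite.

At date $t$, we \emph{offer} every edge $(\ell,h,p,j)$ for which $\ell$ is an
$\alpha$-link of date $t$ with $\alpha_{<t}=\omega(p)_{<t}$. Each offered edge is
deleted independently with probability $\eps$, and the others arrive in a fixed
order. An edge of date $t$ is \emph{right} if $h=g_t$, and \emph{wrong}
otherwise.

\paragraph{The objective.}
A point of the universe consists of an item $i$, a position $p'$, and the
results of independent \emph{trials}. There is one trial for each date $t$,
guess $h$, and hypothesis $\beta\in\{0,1\}^T$. It succeeds with probability
\[
 \frac{a_{it}(\beta)}{1-\sum_{s<t}a_{is}(\beta)}\le\eps .
\]
On success, it draws $\ell$ uniformly from the $2^{T-t+1}Dy_t$ links of date $t$
whose label $\alpha$ has $\alpha_{<t}=\beta_{<t}$. It also draws a uniform $j$ and
a position $p$ from $\bar\kappa_{t,h,\alpha\oplus\beta}(p',\cdot)$. If a position
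is drawn, the trial \emph{names} the edge $(\ell,h,p,j)$.

The trial $(t,h,\beta)$ is \emph{valid} if no trial $(s,g_s,\beta)$ with $s<t$
succeeds. It is therefore valid and successful with probability $a_{it}(\beta)$.
An edge covers the points at which a valid trial names it. A point has weight
$w_i/|\cP|$ times the probability of its results, and $f$ is the covered weight.
The weights are rational, so replicating points gives an unweighted coverage
function. The sets and the offers of date $t$ depend only on $g_{<t}$.

Fix an offered edge $(\ell,h,p,j)$ of date $t$ with label $\alpha$. The points of
item $i$ at position $p'$, counted once for each valid trial that names this
edge, have weight at most
\begin{equation}\label{eq:mass}
 \frac{w_i}{Q}\sum_{\beta:\,\beta_{<t}=\alpha_{<t}}
 \frac{a_{it}(\beta)}{2^{T-t+1}y_t}\,\kappa_{t,h,\alpha\oplus\beta}(p,p').
\end{equation}
By~\eqref{eq:plan}, the sum of these bounds over $p'$ is at most
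$w_ir_{it}(\omega(p))/Q$. In particular, each edge has value $O(1/Q)$.

\subsection{Completeness, soundness, and memory}

\begin{lemma}[Completeness]\label{lem:complete}
We have $\E\OPT\ge(1-\eps)A-O(\zeta)$.
\end{lemma}
\begin{proof}
Take all right edges $(\ell,g_t,p,j)$ for which $\ell$ is an $\omega(p)$-link.
They are offered, and they form a matching.

Consider a point with item $i$ and position $p'$, and put $\beta=\omega(p')$. At
most one trial $(t,g_t,\beta)$ is valid and successful, and the points with such
a trial have total weight $A$. That trial names an edge of our matching if it
draws a position $p$ with $\omega(p)=\omega(p')\oplus\delta$, where
$\delta=\alpha\oplus\beta$. For fixed $(t,\delta)$ and uniform $p'$, this fails
with probability $O(\zeta)$, by~\eqref{eq:flip} and the bound
$\bar\kappa(p',p)\le\kappa(p,p')$. There are $O(1)$ pairs $(t,\delta)$. Finally,
each edge survives deletion with probability $1-\eps$.
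\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Every matching $M$ of offered wrong edges has $f(M)\le B^+/(1-\eps)+O(\zeta)$.
\end{lemma}
\begin{proof}
Say that a trial at position $p'$ \emph{hits} if it is valid and names an edge
of $M$ at a position $p$ with $\omega(p)=\omega(p')$. The matching has $O(Q)$
edges, of which $O(\zeta Q)$ lie at irregular positions. By~\eqref{eq:flip}
and~\eqref{eq:mass}, the covered points without a hit have weight $O(\zeta)$.

Condition on $i$, on $p'$, and on all trials with $h=g_t$. This determines
validity. The other trials are independent, and each hits with probability at
most $\eps$. If $\Lambda$ is the sum of these probabilities, a hit occurs with
probability at most $1-e^{-\Lambda/(1-\eps)}\le(1-e^{-\Lambda})/(1-\eps)$.

Let $x_t(\omega)$ be $2^T/Q$ times the number of edges of $M$ with date $t$ and
$\omega(p)=\omega$. Exactly $Q/2^T$ vertices over each scenario vertex have
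outcome $\omega$, so $x(\omega)$ is a fractional matching. By~\eqref{eq:mass}, the
mean of $\Lambda$ over the points of item $i$ with $\omega(p')=\omega$ is at most
$\sum_tr_{it}(\omega)x_t(\omega)$. Apply Jensen's inequality, sum over $i$, and
average over $\omega$.
\end{proof}

\begin{lemma}[Recoverable edges]\label{lem:memory}
An algorithm with $s$ bits outputs at most $Ts/(\eps|\cG|)$ right edges in
expectation.
\end{lemma}
\begin{proof}
We follow the entropy argument of~\cite{HMY}. Fix the algorithm's random
choices, $g_{<t}$, and the earlier deletions. The state after date $t$ is then a
function of the deletions of date $t$, and is independent of $g_t$. Say that a
state certifies an edge of date $t$ if that edge arrived in every run reaching
the state.

A state that certifies $k$ edges has probability at most $(1-\eps)^k$. The state
has entropy at most $s$, so the expected number of certified edges is at most
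$s/\eps$. Each is right with probability $1/|\cG|$. The objective and the rest of
the stream do not depend on the deletions of date $t$. Thus every output edge of
that date is certified, since otherwise some run would output an edge that never
arrived. Now sum over $t$.
\end{proof}
If the algorithm stores at most $s$ edges and outputs only stored edges, the same
bound holds, because the edges stored after date $t$ are independent of $g_t$.

\begin{proof}[Proof of the space bounds in Theorem~\ref{thm:lower}]
Choose $R<R'<R^*$, and apply Lemma~\ref{lem:normal} to $R'$ with
$(1-\eps)^2R'>R$. By Lemmas~\ref{lem:sound} and~\ref{lem:memory}, the output
satisfies
\begin{equation}\label{eq:final}
 \E f(M)\le\frac{B^+}{1-\eps}+O(\zeta)+O\Bigl(\frac{s}{|\cG|Q}\Bigr).
\end{equation}
For small $\zeta$, Lemma~\ref{lem:complete} then gives $R\,\E f(M)<\E\OPT$
whenever $s=o(|\cG|Q)$ as $d\to\infty$. We have $n=\Theta(Q)=\Theta(|\cG||\cP|)$,
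and $|\cP|$ is a polynomial in $d=\Theta(\log|\cG|)$. Hence
$|\cG|Q\ge n^2/\mathrm{polylog}\,n$.

For multigraphs, take $K=1$ and allow parallel edges. Simplicity was not used in
the three lemmas. Now $n$ is polynomial in $d$, while $|\cG|=2^{\Theta(d)}$.
\end{proof}

\subsection{An explicit scenario}\label{sec:explicit}

It remains to show that $R^*>3.7$. We let $T\to\infty$ and then $N\to\infty$. The
outcome $\omega\in\{\pm1\}^T$ is disclosed one sign at a time. Each side of the
graph has a vertex for every $\sigma\in\{\pm1\}^T$. This vertex follows the walk
$1+\sum_{s\le t}\sigma_s\omega_s$, stopped at zero.

For each $\sigma$, each $t$, and each level $2\le\ell\le N$, join the left vertex
$\sigma$ to the right vertex $(\sigma_{\le t},-\sigma_{>t})$. This edge is dated
just after step $t$ and has a private item of weight one. It is live if the two
walks, which agree so far, first reach $\ell$ at step $t$. Its rate is $\ell+1$ if
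it is live, and zero otherwise.

For a live edge, set $y_e=1/(\ell+1)$, and give its item the mark one. Set
$z_{ve}=1$ if the walk of $v$ never exceeds $\ell$, which has conditional
probability at least $1/(\ell+1)$. All other marks are zero. This is a plan. A
walk reaches $\ell$ with limiting probability $1/\ell$, so the value per left
vertex is $\ln N+O(1)$.

Let $M_v$ be the maximum of the walk of $v$, truncated at $12(N+1)$. Then
$\E M_v\le\ln N+O(1)$. Relax the constraint at $v$ with the multiplier $M_v/12$,
and use $rx/(1+rx)-\lambda x\le(1-\sqrt{\lambda/r})_+^2$. With
$G(\xi)=(1-\sqrt{\xi/12})_+^2$, we obtain
\[
 B\le\E\sum_v\frac{M_v}{12}
 +\E\sum_{uv\text{ live}}G\Bigl(\frac{M_u+M_v}{\ell+1}\Bigr).
\]
The truncation does not affect the second sum.

After the date of a live edge, its two walks sum to $2\ell$ until one reaches
zero. The other then continues from $2\ell$. As $\ell$ grows, the two maxima
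divided by $\ell$ tend in law to independent variables $W\in[1,2]$ and $Y\ge2$.
Gambler's ruin gives $\Pr(W>w)=2/w-1$ and $\Pr(Y>y)=2/y$, so $\E W=2\ln2$. Thus
$1/R^*\le1/6+\E\,h(W)$, where $h(w)=\E\,G(w+Y)$. Integration by parts gives
\[
 h(w)=G(w+2)+\frac16\ln\frac{12-w}2-\frac1{\sqrt{3w}}
 \left[\ln\frac{\sqrt\xi-\sqrt w}{\sqrt\xi+\sqrt w}\right]_{\xi=w+2}^{\xi=12}.
\]
In particular, $h(1)<0.1169$ and $h(2)<0.0812$. Since $G$ is convex, so is $h$,
and
\[
 \frac1{R^*}\le\frac16+(2-2\ln2)h(1)+(2\ln2-1)h(2)<0.2698<\frac1{3.7}.
\]
This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Extensions}\label{sec:ext}

A partition matroid with unit capacities is a matching constraint in which each
edge has one endpoint, namely its part. Define $R_1^*$ by~\eqref{eq:R} over
scenarios of this form.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Lemmas~\ref{lem:dual} and~\ref{lem:charge} hold unchanged, with $k$ in place of
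$n$. To round, let each part independently choose its element $e$ with
probability $x_e$. A set $\Gamma$ is then hit with probability at least
$1-e^{-x(\Gamma)}\ge\Psi_x(\Gamma)$. Section~\ref{sec:finish} gives $O(\log k)$
copies that store $O(k)$ elements each. Here the algorithm also knows a bound on
the stream length, and it keeps each element's arrival time.

For the lower bound, omit the double cover and Step~3 of
Lemma~\ref{lem:normal}, and take $K=1$. The parts are the pairs
$(\text{slot},p)$, so $k$ is polynomial in $d$. Inequality~\eqref{eq:final}
excludes $s=o(|\cG|)$ bits, and $|\cG|=2^{k^{\Omega(1)}}$.

Two known theorems locate the threshold. Feldman et al.~\cite{FLNSZ} obtain a
$0.3178$ fraction of the optimum in one pass, for any matroid, while storing
$O(k)$ elements. Our lower bound therefore gives $R_1^*\le3.147$.
By~\cite[Theorem~1.1]{HMM}, no randomized one-pass algorithm obtains a $0.31857$
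fraction with $k$ times polylogarithmically many bits. That theorem holds for
unweighted coverage and parts of capacity one, with unrestricted computation
between arrivals. Our algorithm therefore gives $R_1^*\ge3.139$.
\end{proof}

\section{Open questions}

For coverage objectives, the optimal one-pass factor is the value
of~\eqref{eq:R}. It remains to evaluate this supremum and to approach it in
polynomial time.

Does the dichotomy hold for all monotone submodular functions? Our algorithm
summarizes the objective by prices on points, and we know no substitute for
these prices in general. Finally, the exponent in Theorem~\ref{thm:matroid}
shrinks as the factor approaches $R_1^*$. We do not know the best factor
achievable with $2^{k^\gamma}$ bits for a fixed $\gamma\in(0,1)$.

\begin{thebibliography}{FLNSZ22}\small

\bibitem[ABKL23]{ABKL}
S.~Assadi, S.~Behnezhad, S.~Khanna, and H.~Li.
On regularity lemma and barriers in streaming and dynamic matching. STOC 2023.

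\bibitem[AJX26a]{AJX1}
S.~Assadi, M.~Jiang, and M.~Xiang.
Semi-streaming matching in a single pass I: A new framework for lower bounds
via blueprints. STOC 2026. arXiv:2607.14644.

\bibitem[AJX26b]{AJX2}
S.~Assadi, M.~Jiang, and M.~Xiang.
Semi-streaming matching in a single pass II: Greedy is optimal.
arXiv:2607.14656, 2026.

\bibitem[CK15]{CK}
A.~Chakrabarti and S.~Kale.
Submodular maximization meets streaming: Matchings, matroids, and more.
\emph{Mathematical Programming}, 154:225--247, 2015.

\bibitem[FLNSZ22]{FLNSZ}
M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen.
Streaming submodular maximization under matroid constraints. ICALP 2022.
arXiv:2107.07183.

\bibitem[FNSZ22]{FNSZ22}
M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen.
Submodular maximization subject to matroid intersection on the fly. ESA 2022.
arXiv:2204.05154.

\bibitem[FNSZ23]{FNSZ23}
M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen.
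The one-way communication complexity of submodular maximization with
applications to streaming and robustness. \emph{Journal of the ACM}, 70(4), 2023.

\bibitem[GKK12]{GKK}
A.~Goel, M.~Kapralov, and S.~Khanna.
On the communication and streaming complexity of maximum bipartite matching.
SODA 2012.

\bibitem[HKMY20]{HKMY}
C.-C.~Huang, N.~Kakimura, S.~Mauras, and Y.~Yoshida.
Approximability of monotone submodular function maximization under cardinality
and matroid constraints in the streaming model. arXiv:2002.05477, 2020.

\bibitem[HMM26]{HMM}
M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh.
Near-optimal streaming submodular maximization over matroids.
arXiv:2612.11684, 2026.

\bibitem[HMY26]{HMY}
M.~Hajiaghayi, M.~Monemizadeh, and X.~Yang.
The complexity of submodular matching in one-pass streams.
arXiv:2611.35129, 2026.

\bibitem[LW21]{LW}
R.~Levin and D.~Wajc.
Streaming submodular matching meets the primal-dual method. SODA 2021.

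\bibitem[Spe95]{Spencer}
J.~Spencer.
Asymptotic packing via a branching process.
\emph{Random Structures \& Algorithms}, 7(2):167--172, 1995.

\end{thebibliography}
\end{document}
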